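\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\etal}{\emph{et~al.}}

\title{A Short Proof of the Tight Spanning Ratio\\ of the Rectangle Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Renssen, Sha, Sun and Wong proved that the Delaunay triangulation defined by a rectangle of aspect ratio $A$ has spanning ratio at most $\sqrt2\sqrt{1+A^2+A\sqrt{1+A^2}}$, and this bound is tight. We give a short, self-contained proof. It reduces the theorem to one symmetric inequality about empty squares, and proves that inequality with three lemmas, without using triangles or planarity. The known tight upper bound for parallelograms follows from the same inequality.
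\end{abstract}

\section{Introduction}

Consider a graph on a finite set of points in the plane, with each edge weighted by its Euclidean length. Its \emph{spanning ratio} is the largest factor by which the graph distance between two points exceeds their Euclidean distance. Graphs for which this factor is bounded are called \emph{spanners}; see Narasimhan and Smid~\cite{NS07} for background.

The Delaunay triangulation joins two points whenever some disk has both on its boundary and no point in its interior. Dobkin~\etal~\cite{DFS90} proved that it is a spanner. Their bound was lowered to $2.42$ by Keil and Gutwin~\cite{KG92} and to $1.998$ by Xia~\cite{X13}. A recent computer-assisted preprint of Mo~\etal~\cite{MCD26} gives $1.5949$, close to the lower bound $1.5932$ of Xia and Zhang~\cite{XZ11}.

One still obtains a spanner if disks are replaced by the homothets of another convex shape~\cite{BCCS10}, and for a few shapes the worst case is known exactly. It is $2$ for the equilateral triangle~\cite{C89} and for the regular hexagon~\cite{PDT21}. For the square it is $\sqrt{4+2\sqrt2}$, by a result of Bonichon~\etal~\cite{BGHP15} that improved on Chew's $\sqrt{10}$~\cite{C86}. For a rectangle of aspect ratio $A$, Bose~\etal~\cite{BCR18} gave the lower bound $\sqrt2\sqrt{1+A^2+A\sqrt{1+A^2}}$, and van Renssen~\etal~\cite{RSSW25} proved the matching upper bound. Bose, De Carufel and Njoo~\cite{BCN24} extended this to parallelograms.

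The upper bounds for squares, rectangles and parallelograms share one plan. They follow the triangles crossed by a segment $uv$ and carry a potential up to the first crossed edge of small slope. They then go back along a ``maximal high or low path'' to convert the potential into a distance bound, and finish by induction. Rectangles require two versions of the main estimates, one for each orientation, and parallelograms are treated in four scenarios.

We simplify this plan in three ways.
\begin{itemize}
\item We stretch the rectangle into a square and retain only two inequalities about edge lengths. Both are symmetric in the coordinates, so there is a single orientation to consider.
\item If \emph{any} edge of small slope passes from one side of $uv$ to the other, we apply induction on both sides of it. The potential is then needed only when no such edge exists. Inductive rectangles, inductive points, maximal paths and the lemma that combines them~\cite[Lemma~8]{RSSW25} all disappear.
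\item We find every edge by moving an empty square. We therefore need no description of the crossed triangles, and no auxiliary points to ensure that they exist (compare~\cite{BCN24}).
\end{itemize}
The last two changes also shorten the proof for squares.

Several ingredients come from earlier work. The induction on $L_\infty$-distance, the distinction between gentle and steep edges, the potential, and the treatment of a non-empty bounding box are due to Bonichon~\etal~\cite{BGHP15}. Our Lemma~\ref{lem:climb} is a version of their monotone path lemma (see also~\cite[Lemma~9]{RSSW25}). Induction on both sides of a gentle path, and a continuously moving empty shape, appear in the analysis of hexagons by Perkovi\'c~\etal~\cite{PDT21}. Linear changes of coordinates are used in~\cite{BCS21,BCN24}. Our contribution is the symmetric formulation and the shorter argument. No result from these papers is assumed in the proof.

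\section{Preliminaries}

Let $P$ be a finite set of points, called vertices, and let $R$ be an axis-parallel rectangle of width $1$ and height $A\ge1$. A region is \emph{empty} if its interior contains no vertex. The \emph{rectangle Delaunay triangulation} of $P$ has an edge $(p,q)$ exactly when $p$ and $q$ lie on the boundary of an empty homothet of $R$. We write $d_t(p,q)$ for the length of a shortest path in this graph. As in~\cite{RSSW25}, no two vertices lie on a common horizontal or vertical line. We need no other general position assumption.

Stretch the plane horizontally by the factor $A$, and let each edge keep its original length as its weight. The homothets of $R$ become the axis-parallel squares, which we simply call \emph{squares}. Thus two vertices are adjacent exactly when they lie on the boundary of an empty square. In the new coordinates, write $p=(x_p,y_p)$ and
\[
d_1(p,q)=|x_p-x_q|+|y_p-y_q|,\qquad d_\infty(p,q)=\max\{|x_p-x_q|,\,|y_p-y_q|\}.
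\]
The edge $(p,q)$ has weight $w(p,q)=\sqrt{(x_p-x_q)^2/A^2+(y_p-y_q)^2}$. With $\delta=\sqrt{1+1/A^2}$, it follows that
\begin{equation}\label{eq:weights}
w(p,q)\le d_1(p,q)\qquad\text{and}\qquad w(p,q)\le\delta\, d_\infty(p,q).
\end{equation}
Up to and including Theorem~\ref{thm:good}, we use only that the weights are nonnegative and satisfy~\eqref{eq:weights} for some $\delta\ge1$. Call a pair of vertices $(p,q)$ \emph{good} if
\[
d_t(p,q)\le d_1(p,q)+\delta\,d_\infty(p,q).
\]
This property and our assumptions are preserved by translations, by reflections in the axes, and by exchanging the axes.

The sides of a square are called N, E, S and W, and $e(Q)$ is the $x$-coordinate of the E side of the square $Q$. The closed axis-parallel rectangle with opposite corners $p$ and $q$ is denoted by $R(p,q)$.

\section{Bounding the Spanning Ratio}

We will show that every pair $(u,v)$ is good. By symmetry, let $u=(0,0)$ and $v=(x,y)$ with $0<y\le x$. The goal is then
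\[
d_t(u,v)\le(1+\delta)x+y.
\]
The \emph{slab} is the closed region between the vertical lines through $u$ and $v$.

\begin{definition}
A vertex $p$ in the slab is \emph{high} if $y_p\ge y$ and \emph{low} if $y_p\le0$. A \emph{crossing edge} joins a high vertex to a low one. An edge $(p,q)$ is \emph{gentle} if $|y_p-y_q|\le|x_p-x_q|$, and \emph{steep} otherwise.
\end{definition}

In particular, $u$ is low and $v$ is high. If $R(u,v)$ is empty, every vertex in the slab is high or low.

We begin with the case in which all crossing edges are steep. Let $g(p)=d_t(u,p)-x_p$, the cost of reaching $p$ beyond the horizontal progress made. By~\eqref{eq:weights},
\begin{equation}\label{eq:g}
g(q)\le g(p)+|y_q-y_p|\qquad\text{for every edge $(p,q)$ with $x_p\le x_q$.}
\end{equation}

\begin{definition}
A \emph{frame} $(Q,h,l)$ consists of an empty square $Q$ in the slab, a high vertex $h$ on its N side and a low vertex $l$ on its S side, such that
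\begin{equation}\label{eq:frame}
g(h)+g(l)+(y_h-y_l)\le 2e(Q).
\end{equation}
\end{definition}

We push a frame from $u$ to $v$. Inequality~\eqref{eq:frame} survives because the N and S sides never move outwards faster than the E side advances.

\begin{lemma}\label{lem:steep}
If $R(u,v)$ is empty and every crossing edge is steep, then $d_t(u,v)\le2x$.
\end{lemma}

\begin{proof}
Grow a square $Q$ with SW corner $u$ until it touches another vertex $h$. It stays in the slab, since at side length $x$ it would touch $v$. So $h$ is high and $(u,h)$ is a crossing edge. This edge is steep, so $h$ is on the N side and $e(Q)=y_h$. As $g(u)=0$ and $g(h)\le y_h$, the triple $(Q,h,u)$ is a frame.

Now choose a frame $(Q,h,l)$ that maximizes $x_h+x_l$. If $h=v$, then~\eqref{eq:g} for the edge $(l,v)$ gives
\[
2g(v)\le g(v)+g(l)+(y-y_l)\le2e(Q)\le2x,
\]
and hence $d_t(u,v)=g(v)+x\le2x$. Suppose instead that $h\ne v$, so that $y_l<y<y_h$. We construct a frame that contradicts maximality (see Figure~\ref{fig:frame}).

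Call a vertex \emph{new} if it is neither $h$ nor $l$. Slide $Q$ to the right until its E side contains a new vertex or its W side contains $h$ or $l$. If the E side contains no new vertex at that moment, grow the square until one of its two moving sides does. While growing, fix the SW corner if $h$ is on the W side, and fix the NW corner if $l$ is. The motion stops within the slab, because an E side at coordinate $x$ would contain the new vertex $v$. Let $Q'$ be the final square and $q$ a new vertex that stopped it. Since $Q'$ is empty and has $h$, $l$ and $q$ on its boundary, these vertices are pairwise adjacent.

The remaining argument is symmetric in high and low. If the square only slid, we may therefore assume that $q$ is high. If it grew, we may assume that $h$ is on its W side. Then $q$ is again high, since a low $q$ would lie on the E side and form a gentle crossing edge with $h$. In both cases $q$ is on the N or E side of $Q'$, the vertex $l$ is on the S side, and $x_q>x_h$. The N side has moved up by at most the distance that the E side has moved right. So~\eqref{eq:g} for the edge $(h,q)$ gives
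\begin{equation}\label{eq:step}
g(q)+y_q\le g(h)+y_h+2\max\{0,\,y_q-y_h\}\le g(h)+y_h+2\bigl(e(Q')-e(Q)\bigr).
\end{equation}

If $q$ is on the N side of $Q'$, let $Q''=Q'$. Otherwise shrink $Q'$, fixing its SE corner, to the square $Q''$ with NE corner $q$. Its S side still contains $l$, because the crossing edge $(l,q)$ is steep. Since $e(Q'')=e(Q')$, adding~\eqref{eq:frame} and~\eqref{eq:step} shows that $(Q'',q,l)$ is a frame. But $x_q+x_l>x_h+x_l$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,pt/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}
\fill[gray!20] (-0.5,0) rectangle (3.1,0.3);
\draw (0,-1) rectangle (2.4,1.4);
\draw[dashed] (0.5,-1) rectangle (2.4,0.9);
\node[pt,label=above:$h$] (h) at (0.8,1.4) {};
\node[pt,label=below:$l$] (l) at (1.3,-1) {};
\node[pt,label=right:$q$] (q) at (2.4,0.9) {};
\draw[thick] (h)--(q)--(l);
\node at (-0.3,1.15) {$Q'$};
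\node at (0.85,-0.45) {$Q''$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\fill[gray!20] (-0.5,0) rectangle (3.1,0.3);
\draw (0,-1) rectangle (2.4,1.4);
\draw[dotted,thick] (0,-1) rectangle (1.7,0.7);
\node[pt,label=left:$h$] (h) at (0,0.7) {};
\node[pt,label=below:$l$] (l) at (0.9,-1) {};
\node[pt,label=above:$q$] (q) at (1.5,1.4) {};
\draw[thick] (h)--(q)--(l);
\node at (3.2,1.15) {$Q'=Q''$};
\end{scope}
\end{tikzpicture}
\caption{Advancing a frame; $R(u,v)$ is shaded. Left: the square slides into $q$ and then shrinks. Right: the square slides until $h$ is a corner (dotted) and then grows.}
\label{fig:frame}
\end{figure}

Next we prepare for gentle crossing edges. For a vertex $p$, let $Q_p$ be the square whose W side is the vertical segment from $p$ to the horizontal line through $u$. For $p=u$ this is a single point.

\begin{lemma}\label{lem:climb}
Suppose that all pairs at $d_\infty$-distance less than $x$ are good. If $p$ is a vertex with $0\le x_p<x$ and $Q_p$ is empty, then $d_t(u,p)\le(1+\delta)x_p+|y_p|$.
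\end{lemma}

\begin{proof}
By symmetry, assume $y_p\ge0$. We use induction on the rank of $x_p$. If $y_p\le x_p$, the claim says that $(u,p)$ is good, which holds by assumption.

Otherwise, let $p'$ be the rightmost vertex of $R(u,p)$ other than $p$ (possibly $p'=u$). Slide $Q_p$ to the left until its W side reaches $p'$. The resulting square is empty by the choice of $p'$. It still has $p$ on its N side, since $x_p-x_{p'}\le x_p<y_p$. Hence $(p',p)$ is an edge. The square also contains $Q_{p'}$, so the induction hypothesis applies to $p'$, and
\[
d_t(u,p)\le(1+\delta)x_{p'}+y_{p'}+(x_p-x_{p'})+(y_p-y_{p'})\le(1+\delta)x_p+y_p.\qedhere
\]
\end{proof}

The half-turn about the midpoint of $uv$ exchanges $u$ and $v$, so Lemma~\ref{lem:climb} can be used at both ends of an edge.

\begin{lemma}\label{lem:gentle}
Suppose that all pairs at $d_\infty$-distance less than $x$ are good. If there is a gentle crossing edge, then $(u,v)$ is good.
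\end{lemma}

\begin{proof}
Let $(p,q)$ be such an edge, with $s=x_q-x_p>0$. Its weight is at most $\delta s$. The rectangle $R(p,q)$ lies in an empty square, so it is empty. It has width $s$ and height at most $s$, and its vertical range contains $[0,y]$. It therefore contains $Q_p$. It likewise contains the square whose E side is the vertical segment from $q$ to the horizontal line through $v$. Lemma~\ref{lem:climb}, applied before and after the half-turn, gives
\[
d_t(u,p)\le(1+\delta)x_p+|y_p|\qquad\text{and}\qquad d_t(q,v)\le(1+\delta)(x-x_q)+|y-y_q|.
\]
The sum $|y_p|+|y-y_q|$ equals $|y_p-y_q|+y$ if $p$ is high and $|y_p-y_q|-y$ if $p$ is low. In both cases it is at most $s+y$. Hence
\[
d_t(u,v)\le(1+\delta)(x-s)+(s+y)+\delta s=(1+\delta)x+y.\qedhere
\]
\end{proof}

It remains to carry out the induction.

\begin{theorem}\label{thm:good}
If the edge weights satisfy~\eqref{eq:weights} with $\delta\ge1$, then for all vertices $u$ and $v$,
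\[
d_t(u,v)\le d_1(u,v)+\delta\,d_\infty(u,v).
\]
\end{theorem}

\begin{proof}
We use induction on the rank of $d_\infty(u,v)$, the case $u=v$ being trivial. Place $u$ and $v$ as above, and assume that all pairs at $d_\infty$-distance less than $x$ are good.

\emph{Case 1: $R(u,v)$ is empty.} If there is a gentle crossing edge, apply Lemma~\ref{lem:gentle}. Otherwise Lemma~\ref{lem:steep} gives $d_t(u,v)\le2x\le(1+\delta)x+y$.

\emph{Case 2: $R(u,v)$ is not empty.} For every vertex $p$ in its interior, the pairs $(u,p)$ and $(p,v)$ are good, and $d_1(u,p)+d_1(p,v)=x+y$. If some such $p$ has $y\le x_p\le x-y$, then also $d_\infty(u,p)+d_\infty(p,v)=x$, and we add the bounds for the two pairs.

Otherwise, after a half-turn if necessary, the interior of $[0,y]^2$ contains a vertex. Let $p$ be one that minimizes $d_\infty(u,p)$. The square with SW corner $u$ and with $p$ on its boundary is empty, so $(u,p)$ is an edge. Thus
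\[
d_t(u,v)\le d_1(u,p)+d_1(p,v)+\delta\,d_\infty(p,v)\le x+y+\delta x.\qedhere
\]
\end{proof}

We now undo the stretching. Let $K=1+\delta$, and let $a,b\ge0$ be the horizontal and vertical distances between $u$ and $v$ in the original plane. Theorem~\ref{thm:good} says that
\begin{equation}\label{eq:original}
d_t(u,v)\le Aa+b+\delta\max\{Aa,b\}=\max\{AKa+b,\;Aa+Kb\}.
\end{equation}
For $\delta=\sqrt{1+1/A^2}$, the two terms on the right are exactly the two bounds of~\cite[Theorem~10]{RSSW25}.

\begin{theorem}\label{thm:main}
For every rectangle of aspect ratio $A$, the rectangle Delaunay triangulation has spanning ratio at most $\sqrt2\sqrt{1+A^2+A\sqrt{1+A^2}}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:original} and the Cauchy--Schwarz inequality, the squared spanning ratio is at most $\max\{A^2K^2+1,\,A^2+K^2\}$. The first term exceeds the second by $(A^2-1)(K^2-1)\ge0$. Since $AK=A+\sqrt{1+A^2}$, the first term equals $2\bigl(1+A^2+A\sqrt{1+A^2}\bigr)$.
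\end{proof}

For every $A\ge1$, there are point sets whose spanning ratios come arbitrarily close to this value~\cite[Theorem~16]{BCR18}, so Theorem~\ref{thm:main} is tight.

A different choice of $\delta$ recovers the upper bound of~\cite{BCN24}. Here we assume that no two vertices lie on a line parallel to a side of the parallelogram.

\begin{corollary}
Consider a parallelogram with side lengths $1$ and $A\ge1$ and non-obtuse angle $\theta$, and let $D=\sqrt{1+A^2+2A\cos\theta}$. Its Delaunay graph has spanning ratio at most $\sqrt{2D(D+A+\cos\theta)}/\sin\theta$.
\end{corollary}

\begin{proof}
Let $e_1$ and $e_2$ be unit vectors along the short and long sides, and give the point $z=ae_1+be_2$ the coordinates $(Aa,b)$. The parallelogram becomes a square, and~\eqref{eq:weights} holds with $\delta=D/A\ge1$. So~\eqref{eq:original} holds for $v-u=z$, with $|a|$ and $|b|$ in place of $a$ and $b$. The basis dual to $e_1,e_2$ consists of vectors of length $1/\sin\theta$ whose inner product has absolute value $\cos\theta/\sin^2\theta$. Hence, for $\alpha,\beta\ge0$,
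\[
\alpha|a|+\beta|b|\le\frac{\sqrt{\alpha^2+\beta^2+2\alpha\beta\cos\theta}}{\sin\theta}\,\|z\|_2.
\]
The pairs $(\alpha,\beta)=(AK,1)$ and $(A,K)$ have the same product, so as before the first gives the larger value. As $AK=A+D$, its radicand is $2D(D+A+\cos\theta)$.
\end{proof}

\section{Conclusion}

The tight upper bounds for squares, rectangles and parallelograms are all instances of the inequality $d_t\le d_1+\delta\,d_\infty$. The shape enters only through $\delta$, the ratio of its longer diagonal to its longer side. Like the earlier proofs, ours does not give a local routing algorithm: it searches the whole slab for a gentle crossing edge, and otherwise maintains two candidate paths.

\end{document}
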